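\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title[Maximal hyperbolic cross]{Off-endpoint bounds for the maximal hyperbolic cross multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B15, 42B25; Secondary: 60G42}
\keywords{Hyperbolic cross, multipliers, maximal functions, martingales, chaining}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We study the maximal operator formed by all dilates of the hyperbolic cross multiplier in the plane, without truncation and without any regularity of the linearization. For every $q<p$ we bound its $L^p$ norm by the $q$-variation of the $L^p$ valued Littlewood--Paley decomposition in one variable. For $p\ge2$ the excluded case $q=p$ is exactly the open question of $L^p$ boundedness. As a consequence we obtain maximal estimates and almost everywhere convergence on Besov spaces of smoothness zero.
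\end{abstract}

\maketitle

\section{Introduction}

Let $m\in C^3(\R)$ have compact support and let $\beta>0$. For $t>0$ and a function $f$ on $\R^2$ put
\[
\widehat{T_{m,t}f}(\xi,\eta)=m(t|\xi||\eta|^\beta)\widehat f(\xi,\eta),\qquad
T_{m,*}f=\sup_{t>0}|T_{m,t}f| .
\]
Bounding $T_{m,*}$ amounts to bounding the linearized operators
\[
T_{m,V}f(x,y)=T_{m,V(x,y)}f(x,y)
\]
uniformly over all measurable $V:\R^2\to(0,\infty)$. The case $\beta=1$ is the hyperbolic cross multiplier, see \cite{Carbery,ElKohen}.

Each $T_{m,t}$ is a Marcinkiewicz multiplier. The question whether $T_{m,*}$ is bounded on some $L^p$, $1<p<\infty$, goes back to Dappa and Trebels \cite{DT} and was restated by Seeger and Wright \cite{SW}. Symbol estimates alone cannot decide it \cite{CGHS}, and the general maximal theorems in \cite{GHS,Honzik} lose a power of the logarithm of the number of dilates. Saari and Thiele \cite{ST} bounded $T_{m,V}$ when $V$ is Lipschitz and either $V$ or the multiplier is truncated. They also asked whether Karagulyan's counterexample for directional Hilbert transforms \cite{Karagulyan} can be adapted to show that $T_{m,*}$ is unbounded.

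Here we allow all dilates and all $V$. Let $P_j$ be a smooth Littlewood--Paley projection to $|\xi|\sim2^j$, acting in the first variable only. For an interval $B\subset\Z$ write
\[
G_Bf=\Big(\sum_{j\in B}|P_jf|^2\Big)^{1/2},\qquad
\norm f_{p,q}=\sup\Big(\sum_s\norm{G_{B_s}f}_p^q\Big)^{1/q},
\]
where the supremum is over all finite families of disjoint intervals $B_s$. If $p\ge2$, then $\sum_s(G_{B_s}f)^p\le(G_\Z f)^p$, and so
\begin{equation}\label{eq:endpoint}
\norm f_{p,p}=\norm{G_\Z f}_p\sim\norm f_p .
\end{equation}

\begin{theorem}\label{thm:main}
Let $1\le q<p<\infty$. Then
\[
\norm{T_{m,*}f}_p\le C(p,q,m,\beta)\norm f_{p,q}
\]
for all $f\in L^p(\R^2)$. If $\norm f_{p,q}<\infty$, then $T_{m,t}f\to m(0)f$ almost everywhere as $t\to0$. In particular, if $q\le2$ and $q<p$, then
\begin{equation}\label{eq:besov}
\norm{T_{m,*}f}_p\le C(p,q,m,\beta)\Big(\sum_{j\in\Z}\norm{P_jf}_p^q\Big)^{1/q}.
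\end{equation}
\end{theorem}

By \eqref{eq:endpoint}, the question of \cite{DT,SW} for $p\ge2$ is the endpoint $q=p$ of this theorem. We do not reach that endpoint, and $L^p$ boundedness remains open. For $p>2$, however, \eqref{eq:besov} holds with $q=2$. This is the best exponent even for the identity operator. No smoothness of $f$ is required in either variable.

The sign of $\beta$ is essential. For $\beta=-1$, the directional case, the construction behind Karagulyan's example disproves the dyadic form of Theorem \ref{thm:main} for every $q>1$; see Remark \ref{rem:directional}. An example of that shape therefore does not exist for the hyperbolic cross.

We deduce Theorem \ref{thm:main} from a sharper estimate. A \emph{chain} is a sequence $\cP_0,\cP_1,\dots$ of partitions of $\Z$ into intervals such that $\cP_0=\{\Z\}$, $\cP_{i+1}$ refines $\cP_i$, and $\#\cP_i\le2^{2^i}$. For a partition $\cP$ let
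\[
e_p(f,\cP)=\Big(\sum_{B\in\cP,\ \#B>1}\norm{G_Bf}_p^p\Big)^{1/p}.
\]
Note that single octaves do not contribute to this sum.

\begin{theorem}\label{thm:chain}
Let $1<p<\infty$. For every chain $(\cP_i)$ and every $f\in L^p(\R^2)$,
\[
\norm{T_{m,*}f}_p\le C(p,m,\beta)\sum_{i\ge0}2^{i/2}e_p(f,\cP_i).
\]
If the right side is finite, then $T_{m,t}f\to m(0)f$ almost everywhere as $t\to0$.
\end{theorem}

It thus suffices that $e_p$ decay like a suitable power of the logarithm of the number of intervals. The next theorem records two instances. In both, the location of the octaves is irrelevant and the number of dilates is unrestricted.

\begin{theorem}\label{thm:log}
Let $1<p<\infty$ and $f\in L^p(\R^2)$. If $P_jf=0$ for all but $N\ge1$ values of $j$, then
\[
\norm{T_{m,*}f}_p\le C(p,m,\beta)\sqrt{\log(N+1)}\,\norm f_p .
\]
If $f\in L^2(\R^2)$ and $b_1\ge b_2\ge\dots$ is the nonincreasing rearrangement of $(\norm{P_jf}_2)_{j\in\Z}$, then for every $\delta>0$
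\[
\norm{T_{m,*}f}_2^2\le C(\delta,m,\beta)\sum_{s\ge1}b_s^2\log^{1+\delta}(s+1).
\]
\end{theorem}

The proof uses that the boundary of the cross is a decreasing curve. Divide the $\xi$-octaves into blocks and fix one of them. Along the boundary, the blocks to its left have lower frequency in $x$, and those to its right have lower frequency in $y$. A dilation parameter computed from a block on the left is therefore predictable for the $x$-martingale of the fixed block. A parameter computed from a block on the right is a stopping time for its $y$-martingale. The main observation is Proposition \ref{prop:separation}: outside a small set, two parameters of opposite kinds are separated by a parameter that is of both kinds. This allows us to run a chaining argument over the dilations. We miss the endpoint because the blocks are the same at all points of the plane, whereas the octaves carrying a general $L^p$ function may vary from point to point.

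Several ingredients come from elsewhere. Chains of partitions are borrowed from generic chaining \cite{Talagrand}, and the way they are chosen for Theorem \ref{thm:main} follows Christ and Kiselev \cite{CK}. The inequality of Chang, Wilson and Wolff \cite{CWW} was applied to maximal multipliers in \cite{GHS}, together with a comparison of smooth and dyadic scales like Lemma \ref{lemma:haar}. Proposition \ref{prop:separation} is related to the fact that two independent numbers can be compared with a bounded amount of communication \cite{KNR}.

Section \ref{sec:notation} fixes notation. Section \ref{sec:dyadic} proves the dyadic model of Theorem \ref{thm:chain}, which is the core of the paper. Section \ref{sec:lemmas} contains two lemmas that connect $T_{m,*}$ to this model, and Section \ref{sec:main} completes the proofs.

\section{Notation}\label{sec:notation}

We write $A\lesssim A'$ if $A\le CA'$ with $C$ depending only on $p$, $m$, $\beta$ and the other fixed exponents. Lebesgue measure is denoted by $|\cdot|$ and cardinality by $\#$. Intervals in $\Z$ may be unbounded.

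Fix a smooth even $\psi$ supported in $1/2\le|\xi|\le2$ with $\sum_j\psi(2^{-j}\xi)=1$ for $\xi\ne0$. The operators $P_j$ and $Q_k$ have symbols $\psi(2^{-j}\xi)$ and $\psi(2^{-k}\eta)$. We use the Littlewood--Paley inequalities (smooth and dyadic, scalar and Hilbert space valued), the Marcinkiewicz theorem and the Fefferman--Stein vector valued maximal theorem in their standard forms, see \cite{Grafakos}.

Let $\F_j$ be the $\sigma$-algebra on $\R$ generated by the dyadic intervals of length $2^{-j}$, and let $\F_\infty$ be the Borel $\sigma$-algebra. Let $E_j$ be the conditional expectation on $\F_j$ and $\Delta_j=E_{j+1}-E_j$. Thus $\Delta_j$ projects onto the $L^2$ normalized Haar functions $h_I$ with $|I|=2^{-j}$. A superscript $1$ or $2$ indicates the variable in which an operator acts.

We quote two inequalities for finite real Haar sums on $\R$. The first follows from \cite{CWW}: there is an absolute constant $C_0$ such that
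\begin{equation}\label{eq:cww}
\norm g_P\le C_0\sqrt P\,\Big\|\Big(\sum_j|\Delta_jg|^2\Big)^{1/2}\Big\|_P,\qquad2\le P<\infty .
\end{equation}
For the second, let
\[
\mathcal Vg=\sup_{j_0<j_1<\dots}\Big(\sum_s|E_{j_s}g-E_{j_{s-1}}g|^3\Big)^{1/3}.
\]
L\'epingle's inequality \cite{Lepingle} holds with dyadic $A_p$ weights \cite{DL,ZK}. By Rubio de Francia extrapolation,
\begin{equation}\label{eq:lepingle}
\Big\|\Big(\sum_s(\mathcal Vg_s)^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_s|g_s|^2\Big)^{1/2}\Big\|_p,\qquad1<p<\infty .
\end{equation}

\section{The dyadic model}\label{sec:dyadic}

In this section $f$ is a finite linear combination of the functions $h_I\otimes h_J$, and $f_{jk}=\Delta_j^1\Delta_k^2f$. For $B\subset\Z$ and $n\in[-\infty,\infty]$ define
\[
X_B(n)=\sum_{\substack{j\in B,\ k\in\Z\\ j+\beta k\le n}}f_{jk},\qquad
S_Bf=\Big(\sum_{j\in B,\ k\in\Z}|f_{jk}|^2\Big)^{1/2}.
\]
For $a\le b$ we abbreviate $X_B(a,b)=X_B(b)-X_B(a)$.

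\begin{theorem}\label{thm:dyadic}
Let $\beta>0$ and $1<p<\infty$. For every chain $(\cP_i)$,
\[
\Big\|\sup_{n\in\R}|X_\Z(n)|\Big\|_p\le C(p)\sum_{i\ge0}2^{i/2}\Big(\sum_{B\in\cP_i,\ \#B>1}\norm{S_Bf}_p^p\Big)^{1/p}.
\]
\end{theorem}

The proof occupies Subsections \ref{ss:square}--\ref{ss:chaining}. We may assume that $f$ is real. Let $\mathcal T$ be the finite set of numbers $j+\beta k$ for which $f_{jk}$ is not identically zero. A \emph{threshold} is a Borel function on $\R^2$ with values in $\mathcal T\cup\{\pm\infty\}$.

\subsection{Two square functions}\label{ss:square}
An increment of $X_B$ can be read as a martingale in either variable. We control both square functions at once. For an interval $B$ and $a\le b$, let $w_B(a,b)$ be the supremum over $a\le a'\le b'\le b$ of
\[
\Big(\sum_{j\in B}\Big|\sum_{k:\ a'<j+\beta k\le b'}f_{jk}\Big|^2\Big)^{1/2}
+\Big(\sum_k\Big|\sum_{j\in B:\ a'<j+\beta k\le b'}f_{jk}\Big|^2\Big)^{1/2}.
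\]
This quantity increases with the interval $(a,b]$. It is subadditive when $B$ is divided into subintervals. Define also
\[
W_B=\Big(\sum_{j\in B}\Big(\mathcal V^2\sum_kf_{jk}\Big)^2\Big)^{1/2}
+\Big(\sum_k\Big(\mathcal V^1\sum_{j\in B}f_{jk}\Big)^2\Big)^{1/2},\qquad W=W_\Z .
\]
Then $W_{B'}\le W_B$ for intervals $B'\subset B$. Minkowski's inequality gives, for $a_0\le a_1\le\dots$,
\begin{equation}\label{eq:super}
\sum_sw_B(a_{s-1},a_s)^3\le W_B^3 .
\end{equation}
In particular $w_B(a,b)\le W_B$. By \eqref{eq:lepingle} and the Hilbert space valued dyadic Littlewood--Paley inequality,
\begin{equation}\label{eq:W}
\norm{W_B}_p\lesssim\norm{S_Bf}_p .
\end{equation}

\subsection{Left and right thresholds}
Fix an interval $B\subset\Z$ and a threshold $a$.
\begin{itemize}
\item We call $a$ a \emph{left threshold} for $B$ if it is $\F_j\otimes\F_\infty$ measurable for every $j\in B$.
\item We call $a$ a \emph{right threshold} for $B$ if $\{a\le n\}\in\F_\infty\otimes\F_k$ whenever $n<j+\beta k$ for some $j\in B$.
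\end{itemize}
The constant $-\infty$ is of both kinds. Two thresholds of the same kind give a martingale.

\begin{proposition}\label{prop:tail}
Let $a,b$ be two left thresholds or two right thresholds for $B$. Let $\sigma>0$ and $P\ge2$. The set where
\[
a\le b,\qquad w_B(a,b)\le\sigma,\qquad|X_B(a,b)|>2C_0\sqrt P\,\sigma
\]
has measure at most $2^{-P}\int_{\R^2}\min(1,W/\sigma)^P$.
\end{proposition}

\begin{proof}
For left thresholds, fix $y$ and put
\[
d_j=\sum_k1_{\{a<j+\beta k\le b\}}f_{jk},\qquad j\in B .
\]
The indicator is constant in $x$ on dyadic intervals of length $2^{-j}$. Hence $d_j$ is a combination of Haar functions of that scale, and $d_j^2$ is $\F_j$ measurable. So we may stop:
\[
g=\sum_{j\in B}d_j1_{\{\sum_{j'\le j}d_{j'}^2\le\sigma^2\}}
\]
is a finite Haar sum in $x$. Its square function is at most $\min(\sigma,W)$, and $g=X_B(a,b)$ wherever $a\le b$ and $w_B(a,b)\le\sigma$. Apply \eqref{eq:cww} and Chebyshev's inequality, and integrate in $y$.

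For right thresholds, fix $x$. Since $a$ and $b$ take finitely many values, the sets $\{a<j+\beta k\}$ and $\{b<j+\beta k\}$ belong to $\F_\infty\otimes\F_k$ for $j\in B$. Thus
\[
d_k=\sum_{j\in B}1_{\{a<j+\beta k\le b\}}f_{jk}
\]
is a combination of Haar functions of scale $2^{-k}$ in $y$, and the same argument applies.
\end{proof}

For thresholds of opposite kinds, $X_B(a,b)$ need not be a martingale in either variable. The next proposition splits it into two martingales.

\begin{proposition}\label{prop:separation}
Let $B$ be finite, let $a$ be a left threshold and $b$ a right threshold for $B$, and assume $a,b>-\infty$ everywhere. For every positive integer $L$ there are thresholds $c_1,\dots,c_L$, each of them both left and right for $B$, with the following property. The set where $a$ and $b$ are finite and no $c_s$ lies in the closed interval with endpoints $a$ and $b$ has measure at most $L^{-1}|\{a<\infty\}|$.
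\end{proposition}

\begin{proof}
Let $j_0=\min B$ and $A(n)=E^1_{j_0}1_{\{b\le n\}}$. Let $c_s$ be the least $n\in\mathcal T$ with $A(n)\ge s/L$, and $c_s=\infty$ if there is none. Then
\[
\{c_s\le n\}=\{A(n)\ge s/L\}.
\]
Averaging in $x$ preserves $\F_\infty\otimes\F_k$ measurability, so $c_s$ is a right threshold. It is a left threshold because $A(n)$ is $\F_{j_0}\otimes\F_\infty$ measurable.

Fix $y$ and a dyadic interval $I$ of length $2^{-j_0}$. On $I\times\{y\}$ the functions $a,c_1,\dots,c_L$ are constant. Suppose that $a$ is finite there and differs from all $c_s$. With $c_0=-\infty$ and $c_{L+1}=\infty$, we have $c_s<a<c_{s+1}$ for some $0\le s\le L$. Separation fails only if also $c_s<b<c_{s+1}$. The proportion of $x\in I$ with $b<c_{s+1}$ is at most $(s+1)/L$, and the proportion with $b\le c_s$ is at least $s/L$. So it fails on at most a proportion $1/L$ of $I$. Sum over $I$ and integrate in $y$.
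\end{proof}

\subsection{The nets}
Fix $\lambda>0$ and put
\[
M_i=2^{2^i},\qquad\epsilon_i=\lambda M_i^{-2}.
\]
For $B\in\cP_i$ define thresholds by $\tau_0=-\infty$ and
\[
\tau_{s+1}=\min\{n\in\mathcal T:\ n>\tau_s,\ w_B(\tau_s,n)>\epsilon_i\},
\]
with $\min\varnothing=\infty$. We call the $\tau_s$ with $s\ge1$ the \emph{net of $B$ at level $i$}. The nets have three properties.

\begin{enumerate}
\item[(N1)] If $a\le b<\infty$ and $(a,b]$ contains no point of the net, then $w_B(a,b)\le\epsilon_i$.
\item[(N2)] If $s\ge1$ and $\tau_s<\infty$, then $W>\epsilon_i$. Where $W\le\lambda$, at most $M_i^6$ points of the net are finite.
\item[(N3)] Let $B'$ be an interval disjoint from $B$. If $B$ lies to the left of $B'$, then each $\tau_s$ is a left threshold for $B'$. If $B$ lies to the right of $B'$, then each $\tau_s$ is a right threshold for $B'$.
\end{enumerate}

Property (N1) holds by construction, and (N2) follows from \eqref{eq:super}. For (N3), note that the set $\{\tau_s\le n\}$ is determined by the functions $f_{jk}$ with $j\in B$ and $j+\beta k\le n$, and that $f_{jk}$ is $\F_{j+1}\otimes\F_{k+1}$ measurable. This settles the case that $B$ lies to the left. Suppose that $B$ lies to the right and that $n<j'+\beta k'$ for some $j'\in B'$. Then $j>j'$ and $j+\beta k\le n$ force $k<k'$, because $\beta>0$. Hence $\{\tau_s\le n\}\in\F_\infty\otimes\F_{k'}$, as required.

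\subsection{The exceptional set}
Let $\mathcal A_i$ consist of the constant $-\infty$ and of the first $M_i^{12}$ points of each net at levels $i$ and $i+1$. By (N2), this includes all finite points of these nets wherever $W\le\lambda$. Let $\mathcal I_i$ be the family of intervals that are unions of members of $\cP_{i+1}$. Then $\#\mathcal A_i\le M_i^{16}$ and $\#\mathcal I_i\le M_i^4$.

An element of $\mathcal A_i$ is \emph{foreign} to $B\in\mathcal I_i$ if it is $-\infty$ or belongs to the net of an interval disjoint from $B$.

\begin{proposition}\label{prop:exceptional}
There is a set $\mathcal E_i$ with
\begin{equation}\label{eq:exceptional}
|\mathcal E_i|\le2M_i^{-4p-1}\int_{\R^2}\min(1,M_i^4W/\lambda)^{2p}
\end{equation}
such that the following holds at every point outside $\mathcal E_i$ where $W\le\lambda$. If $B\in\mathcal I_i$, if $a,b\in\mathcal A_i$ are foreign to $B$, and if $a\le b<\infty$ at this point, then
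\begin{equation}\label{eq:increment}
|X_B(a,b)|\lesssim2^{i/2}\big(w_B(a,b)+\epsilon_i\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $M=M_i$, and let $D$ be the integral in \eqref{eq:exceptional}. Set $H=\lceil4p\rceil+40$, $L=M^H$ and $P=2H2^i$, so that $2^{-P}=M^{-2H}$ and $P\ge2p$.

There are at most $M^{36}$ triples $(B,a,b)$ with $a,b$ foreign to $B$. By (N3), each of $a,b$ is a left or a right threshold for $B$. If they are of the same kind, we record the pair $(a,b)$. Otherwise neither is the constant $-\infty$, and $B$ is finite because it has intervals on both sides. We then apply Proposition \ref{prop:separation}, interchanging the roles of $a$ and $b$ if necessary, and record the $2L$ pairs $(a,c_s)$ and $(c_s,b)$. Each recorded pair consists of two thresholds of the same kind. By (N2), the sets on which separation fails have total measure at most
\[
M^{36}L^{-1}|\{W>\epsilon_{i+1}\}|\le M^{36-H}D .
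\]

At most $M^{37+H}$ pairs have been recorded. Apply Proposition \ref{prop:tail} to each of them with each of the values $\sigma=2^h\epsilon_i$, $0\le h\le2^{i+1}$. There are at most $M^2$ such values, and the largest is $\lambda$. The resulting sets have total measure at most $M^{39+H}2^{-P}D=M^{39-H}D$. The union $\mathcal E_i$ of all the sets above satisfies \eqref{eq:exceptional}.

Now take a point outside $\mathcal E_i$ with $W\le\lambda$, and $B,a,b$ as in the statement. Since $w_B(a,b)\le\lambda$, one of our values of $\sigma$ satisfies
\[
w_B(a,b)\le\sigma\le2w_B(a,b)+\epsilon_i .
\]
If $a,b$ are of the same kind, then $|X_B(a,b)|\le2C_0\sqrt P\sigma$. Otherwise $a\le c_s\le b$ for some $s$. Both $w_B(a,c_s)$ and $w_B(c_s,b)$ are at most $\sigma$, so the same bound holds for $X_B(a,c_s)$ and for $X_B(c_s,b)$. As $\sqrt P\lesssim2^{i/2}$, this proves \eqref{eq:increment}.
\end{proof}

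\subsection{Chaining}\label{ss:chaining}
Put
\[
W_i^*=\max_{B\in\cP_i,\ \#B>1}W_B,\qquad\Gamma=\sum_{i\ge0}2^{i/2}W_i^* .
\]
Since $\cP_0=\{\Z\}$, we have $W\le\Gamma$. We claim that
\begin{equation}\label{eq:claim}
\sup_{n\in\R}|X_\Z(n)|\lesssim\lambda\quad\text{on }\{\Gamma\le\lambda\}\setminus\bigcup_{i\ge0}\mathcal E_i .
\end{equation}

Fix a point of this set and $n\in\R$. Let $a_i$ be the largest point not exceeding $n$ among all nets at level $i$, and let $B_i\in\cP_i$ be an interval to whose net it belongs. If there is no such point, let $a_i=-\infty$ and choose $B_i$ arbitrarily. We have no control of $X_{B_i}(a_i)$, so we leave this term out. More precisely, put $U_i=B_i$ if $\#B_i>1$ and $U_i=\varnothing$ otherwise, and define
\[
Y_i=X_{\Z\setminus U_i}(a_i).
\]

We have $Y_0=0$. Moreover $Y_i\to X_\Z(n)$. Indeed, let $N$ be the number of indices $j$ that occur in $f$. By the Cauchy--Schwarz inequality and (N1),
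\[
|X_\Z(n)-Y_i|\le\sum_{B\in\cP_i}|X_B(a_i,n)|+|X_{U_i}(a_i)|\le\sqrt N\,(M_i\epsilon_i+W_i^*),
\]
and this tends to zero because $\Gamma$ is finite at our point.

Let $a\le b$ be the numbers $a_i,a_{i+1}$ in increasing order. Then
\begin{equation}\label{eq:small}
w_B(a,b)\le\epsilon_i\qquad\text{for all }B\in\cP_i .
\end{equation}
If $a=a_i$, this is (N1) at level $i$. If $a=a_{i+1}$, then (N1) at level $i+1$ and subadditivity give $w_B(a,b)\le M_{i+1}\epsilon_{i+1}=\epsilon_i$.

We now estimate the terms of
\[
Y_{i+1}-Y_i=\sum_{B\in\cP_i}\big(X_{B\setminus U_{i+1}}(a_{i+1})-X_{B\setminus U_i}(a_i)\big),
\]
distinguishing three cases.

\emph{Case 1: $\#B=1$.} Then $B$ meets neither $U_i$ nor $U_{i+1}$, so the term equals $\pm X_B(a,b)$. For a single index $j$ we have $|X_B(a,b)|\le w_B(a,b)$, which is at most $\epsilon_i$ by \eqref{eq:small}.

\emph{Case 2: $\#B>1$ and $B$ meets neither $B_i$ nor $B_{i+1}$.} The term is again $\pm X_B(a,b)$, and both thresholds are foreign to $B$. By \eqref{eq:increment} and \eqref{eq:small}, it is $O(2^{i/2}\epsilon_i)$.

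\emph{Case 3: $\#B>1$, and $B=B_i$ or $B\supset B_{i+1}$.} There are at most two such $B$, and we bound the two parts of the term separately. The part $X_{B\setminus U_i}(a_i)$ vanishes if $B=B_i$. Otherwise $a_i$ is foreign to $B$, and \eqref{eq:increment} for the pair $(-\infty,a_i)$ bounds this part by $C2^{i/2}(W_B+\epsilon_i)$. For the other part, note that $B\setminus B_{i+1}$ is a union of at most two intervals from $\mathcal I_i$, and $a_{i+1}$ is foreign to them. Their contribution obeys the same bound. If $B_{i+1}\subset B$ is a single index, there remains $X_{B_{i+1}}(a_{i+1})$, whose absolute value is at most $W_B$.

Altogether,
\[
|Y_{i+1}-Y_i|\lesssim2^{i/2}(M_i\epsilon_i+W_i^*)=2^{i/2}M_i^{-1}\lambda+2^{i/2}W_i^* .
\]
Summation in $i$ proves \eqref{eq:claim}.

By \eqref{eq:claim} and \eqref{eq:exceptional}, there is a constant $C$ such that for every $\lambda>0$
\[
\Big|\Big\{\sup_n|X_\Z(n)|>C\lambda\Big\}\Big|\le|\{\Gamma>\lambda\}|+2\sum_{i\ge0}M_i^{-4p-1}\int_{\R^2}\min(1,M_i^4W/\lambda)^{2p}.
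\]
Multiply by $\lambda^{p-1}$ and integrate, using
\[
\int_0^\infty\lambda^{p-1}\min(1,u/\lambda)^{2p}\,d\lambda=\frac{2u^p}{p}.
\]
This yields
\[
\Big\|\sup_n|X_\Z(n)|\Big\|_p^p\lesssim\norm\Gamma_p^p+\sum_{i\ge0}M_i^{-1}\norm W_p^p\lesssim\norm\Gamma_p^p .
\]
Finally, $\norm{W_i^*}_p^p\le\sum_{B\in\cP_i,\,\#B>1}\norm{W_B}_p^p$. Minkowski's inequality and \eqref{eq:W} complete the proof of Theorem \ref{thm:dyadic}. \qed

\begin{remark}\label{rem:directional}
The condition $\beta>0$ entered only in (N3), and it cannot be dropped. The following is a dyadic form of the construction in \cite{Karagulyan}, with $\beta=-1$.

On $[0,1)^2$ let $r_j$ be the Rademacher function built from the Haar functions of scale $2^{-j}$. For $1\le i\le N$ put $j_i=2^{N+2}i$, and define recursively
\[
\nu_1=0,\qquad g_i(x,y)=r_{j_i}(x)\,r_{j_i-\nu_i(x,y)}(y),\qquad\nu_{i+1}=\nu_i+2^{N-i}g_i .
\]
Then $|\nu_i|<2^N$, and $\nu_i$ is $\F_{j_i}\otimes\F_{j_i-2^N}$ measurable. For $f=\sum_ig_i$ it follows that $f_{jk}=g_i$ where $(j,k)=(j_i,j_i-\nu_i)$, and $f_{jk}=0$ otherwise.

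The difference $\nu_{N+1}-\nu_i$ has the sign of $g_i$. Hence $X_\Z(\nu_{N+1})=\#\{i:g_i=1\}$, which has integral $N/2$. On the other hand, $(S_Bf)^2=\#\{i:j_i\in B\}$ on the unit square. The dyadic analogue of $\norm f_{p,q}$ is therefore $N^{1/\min(q,2)}$, which is $o(N)$ for every $q>1$.
\end{remark}

\section{The technical lemmas}\label{sec:lemmas}

The first lemma replaces $m$ by a cutoff of scales. This reduction is also the first step in \cite{ST}. For $n\in\Z$ let $\Sigma_n$ be the multiplier operator with symbol
\[
\chi_n(\xi,\eta)=\sum_{j+\beta k\le n}\psi(2^{-j}\xi)\psi(2^{-k}\eta).
\]

\begin{lemma}\label{lemma:cutoff}
For $1<p<\infty$ and $f\in L^p(\R^2)$,
\[
\Big\|\sup_{n\in\Z}\ \sup_{1\le\tau\le2}|T_{m,2^{-n}\tau}f-m(0)\Sigma_nf|\Big\|_p\lesssim\norm f_p .
\]
\end{lemma}

\begin{proof}
Write $u=2^{-n}|\xi||\eta|^\beta$, and let $R_{n,\tau}$ be the operator with symbol
\[
\rho_{n,\tau}=m(\tau u)-m(0)\chi_n .
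\]
We have $\chi_n=1$ for $0<u\le2^{-1-\beta}$ and $\chi_n=0$ for $u\ge2^{1+\beta}$. Since $m$ is $C^3$ and compactly supported, it follows that off the axes
\[
|(\xi\partial_\xi)^a(\eta\partial_\eta)^b\partial_\tau^c\rho_{n,\tau}|\lesssim u1_{\{u\le C\}},\qquad a,b,c\in\{0,1\}.
\]
The right side has a bounded sum over $n$. Hence $\sum_n\pm\partial_\tau^c\rho_{n,\tau}$ is a Marcinkiewicz multiplier, uniformly in $\tau$ and in the signs. By Khinchin's inequality,
\[
\Big\|\Big(\sum_n|\partial_\tau^cR_{n,\tau}f|^2\Big)^{1/2}\Big\|_p\lesssim\norm f_p,\qquad c=0,1 .
\]
The fundamental theorem of calculus gives
\[
\sup_{n,\tau}|R_{n,\tau}f|\le\Big(\sum_n|R_{n,1}f|^2\Big)^{1/2}+\int_1^2\Big(\sum_n|\partial_\tau R_{n,\tau}f|^2\Big)^{1/2}d\tau ,
\]
and the lemma follows from Minkowski's inequality. The same formula provides, for $f\in L^p$, a version of $T_{m,t}f$ that is continuous in $t$ almost everywhere. This is the version meant throughout the paper.
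\end{proof}

The second lemma compares smooth and dyadic scales.

\begin{lemma}\label{lemma:haar}
Let $1<p<\infty$. There is $c>0$ such that for all $l,l'\in\Z$, all intervals $B\subset\Z$ and all $f\in L^p(\R^2)$,
\[
\Big\|\Big(\sum_{j\in B,\ k\in\Z}|\Delta^1_{j+l}\Delta^2_{k+l'}P_jQ_kf|^2\Big)^{1/2}\Big\|_p\lesssim2^{-c(|l|+|l'|)}\norm{G_Bf}_p .
\]
\end{lemma}

\begin{proof}
Fix $1<r<\min(p,2)$. Choose a Schwartz function $\phi$ on $\R$ such that $\widehat\phi$ equals $1$ on the support of $\psi$ and vanishes near $0$. Put $\phi_j=2^j\phi(2^j\cdot)$. The operator $g\mapsto\Delta_{j+l}(\phi_j*g)$ has kernel
\[
K(x,u)=h_I(x)\int h_I(v)\phi_j(v-u)\,dv,
\]
where $I$ is the dyadic interval of length $2^{-j-l}$ containing $x$. We claim that
\begin{equation}\label{eq:kernel}
\int|K(x,u)g(u)|\,du\lesssim2^{-|l|/r'}\big(\mathcal M(|g|^r)(x)\big)^{1/r},
\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator.

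For $l\ge0$, the cancellation of $h_I$ gives
\[
|K(x,u)|\lesssim2^{-l}2^j(1+2^j|x-u|)^{-2},
\]
which suffices. For $l<0$, we use that $\phi$ has a Schwartz primitive, so that
\[
|K(x,u)|\lesssim|I|^{-1}\sum_e(1+2^j|u-e|)^{-2},
\]
where $e$ runs over the endpoints and the midpoint of $I$. This majorant has integral $O(2^{-|l|})$, and it is at most a multiple of $|I|^{-1}(1+|u-x|/|I|)^{-2}$. H\"older's inequality gives \eqref{eq:kernel}.

Applying \eqref{eq:kernel} in each variable, we obtain
\[
|\Delta^1_{j+l}\Delta^2_{k+l'}P_jQ_kf|\lesssim2^{-(|l|+|l'|)/r'}\big(\mathcal M^1\mathcal M^2|P_jQ_kf|^r\big)^{1/r}.
\]
The lemma follows from the Fefferman--Stein theorem in $L^{p/r}(\ell^{2/r})$ and the Hilbert space valued Littlewood--Paley inequality in the second variable.
\end{proof}

\section{The main theorems}\label{sec:main}

\begin{proof}[Proof of the estimate in Theorem \ref{thm:chain}]
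We have $\norm f_p\lesssim e_p(f,\cP_0)$. By Lemma \ref{lemma:cutoff}, it therefore suffices to bound $\sup_n|\Sigma_nf|$. For each $n$, the sums
\[
\Sigma_n^Kf=\sum_{\substack{|j|,|k|\le K\\ j+\beta k\le n}}P_jQ_kf
\]
converge to $\Sigma_nf$ in $L^p$ as $K\to\infty$. By Fatou's lemma, we only need a bound for $\sup_n|\Sigma_n^Kf|$ that is uniform in $K$.

For $l,l'\in\Z$ put
\[
g^{l,l'}=\sum_{|j|,|k|\le K}\Delta^1_{j+l}\Delta^2_{k+l'}P_jQ_kf .
\]
Expanding each $P_jQ_kf$ in the Haar basis shows that
\[
\Sigma_n^Kf=\sum_{l,l'}\ \sum_{j+\beta k\le n+l+\beta l'}\Delta^1_j\Delta^2_kg^{l,l'} .
\]
The inner sum is a partial sum of the kind treated in Theorem \ref{thm:dyadic}. That theorem applies to $g^{l,l'}$: this function involves finitely many pairs of scales, and restricting it to growing finite families of rectangles gives convergence in $L^p$ at each pair of scales, with smaller square functions.

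We use the translated chain $(\cP_i+l)$. By Lemma \ref{lemma:haar},
\[
\norm{S_{B+l}\,g^{l,l'}}_p\lesssim2^{-c(|l|+|l'|)}\norm{G_Bf}_p .
\]
Consequently
\[
\Big\|\sup_n|\Sigma_n^Kf|\Big\|_p\lesssim\sum_{l,l'}2^{-c(|l|+|l'|)}\sum_{i\ge0}2^{i/2}e_p(f,\cP_i),
\]
which is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
For the first statement, take $\cP_i=\{\Z\}$ as long as $2^{2^i}<2N+1$. For larger $i$, let $\cP_i$ consist of the $N$ given indices as singletons and of the intervals that remain. Then $e_p(f,\cP_i)\lesssim\norm f_p$ in the first range and $e_p(f,\cP_i)=0$ in the second. The sum of $2^{i/2}$ over the first range is $O(\sqrt{\log(N+1)})$.

For the second statement, take $\cP_0=\cP_1=\{\Z\}$. For $i\ge2$, let $\cP_i$ isolate in the same way the indices corresponding to $b_1,\dots,b_{N_i}$, where $N_i=2^{2^{i-1}}$. This is a chain because $2N_i+1\le N_i^2$. We have $e_2(f,\cP_i)^2\le\sum_{s>N_i}b_s^2$ for $i\ge2$. By the Cauchy--Schwarz inequality,
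\[
\Big(\sum_i2^{i/2}e_2(f,\cP_i)\Big)^2\lesssim\sum_i2^{(1+\delta)i}e_2(f,\cP_i)^2\lesssim\sum_sb_s^2\log^{1+\delta}(s+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the convergence in Theorem \ref{thm:chain}]
Write $f^K=\sum_{|j|\le K}P_jf$. If $g$ is a Schwartz function, then so is $g^K$, and $T_{m,t}g^K\to m(0)g^K$ everywhere by dominated convergence. The function $f^K-g^K$ involves at most $2K+3$ octaves, so Theorem \ref{thm:log} gives
\[
\norm{T_{m,*}(f^K-g^K)}_p\le C(K)\norm{f-g}_p .
\]
Letting $g\to f$ in $L^p$, we obtain almost everywhere convergence for $f^K$.

Next, $P_j(f-f^K)$ vanishes for $|j|<K$ and equals $P_jf$ for $|j|>K+1$. For the four remaining indices it is the convolution of $P_jf$ with a measure of bounded mass. Hence
\[
\norm{G_B(f-f^K)}_p\lesssim\Big\|\Big(\sum_{j\in B,\ |j|\ge K}|P_jf|^2\Big)^{1/2}\Big\|_p .
\]
By dominated convergence, $\sum_i2^{i/2}e_p(f-f^K,\cP_i)\to0$ as $K\to\infty$. Thus $T_{m,*}(f-f^K)$ and $f-f^K$ tend to $0$ in $L^p$, and convergence for $f$ follows.
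\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $\norm f_{p,q}=1$. Let $t_j$ be the supremum of $\sum_s\norm{G_{B_s}f}_p^q$ over finite families of disjoint intervals contained in $(-\infty,j]$. Then $t_j$ is nondecreasing, $0\le t_j\le1$, and
\begin{equation}\label{eq:control}
\norm{G_{[j',j]}f}_p^q\le t_j-t_{j'-1}.
\end{equation}

Take $\cP_i=\{\Z\}$ for $i\le2$. For $i\ge3$ put $N_i=2^{2^{i-1}}$. Divide $\Z$ into the level sets of $j\mapsto\lfloor N_it_j\rfloor$, which are intervals. From each level set that has a smallest element, split off that element as a singleton. The resulting partition $\cP_i$ has at most $2(N_i+1)\le2^{2^i}$ members. Since $N_i$ divides $N_{i+1}$, the partitions form a chain.

Let $B\in\cP_i$ have more than one element, where $i\ge3$. If $[j',j]\subset B$, then $j'-1$ and $j$ lie in the same level set. By \eqref{eq:control} and monotone convergence, $\norm{G_Bf}_p^q\le1/N_i$. Therefore
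\[
e_p(f,\cP_i)^p\le N_i^{-(p-q)/q}\sum_{B\in\cP_i}\norm{G_Bf}_p^q\le N_i^{-(p-q)/q}.
\]
As $q<p$, the series $\sum_i2^{i/2}e_p(f,\cP_i)$ is bounded by a constant depending only on $p$ and $q$. Theorem \ref{thm:chain} now gives both the maximal estimate and the convergence.

Finally, if $q\le\min(p,2)$, then
\[
\norm{G_Bf}_p^q\le\Big\|\sum_{j\in B}|P_jf|^q\Big\|_{p/q}\le\sum_{j\in B}\norm{P_jf}_p^q .
\]
Hence $\norm f_{p,q}^q\le\sum_j\norm{P_jf}_p^q$, and \eqref{eq:besov} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carbery} A.~Carbery, \emph{A note on the ``hyperbolic'' Bochner--Riesz means}, Proc. Amer. Math. Soc. \textbf{92} (1984), 397--400.

\bibitem{CWW} S.-Y.~A. Chang, J.~M. Wilson and T.~H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. \textbf{60} (1985), 217--246.

\bibitem{CGHS} M.~Christ, L.~Grafakos, P.~Honz\'ik and A.~Seeger, \emph{Maximal functions associated with Fourier multipliers of Mikhlin--H\"ormander type}, Math. Z. \textbf{249} (2005), 223--240.

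\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{DT} H.~Dappa and W.~Trebels, \emph{On maximal functions generated by Fourier multipliers}, Ark. Mat. \textbf{23} (1985), 241--259.

\bibitem{DL} Y.~Do and M.~Lacey, \emph{Weighted bounds for variational Walsh--Fourier series}, J. Fourier Anal. Appl. \textbf{18} (2012), 1318--1339.

\bibitem{ElKohen} A.~El Kohen, \emph{On the hyperbolic Riesz means}, Proc. Amer. Math. Soc. \textbf{89} (1983), 113--116.

\bibitem{Grafakos} L.~Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

\bibitem{GHS} L.~Grafakos, P.~Honz\'ik and A.~Seeger, \emph{On maximal functions for Mikhlin--H\"ormander multipliers}, Adv. Math. \textbf{204} (2006), 363--378.

\bibitem{Honzik} P.~Honz\'ik, \emph{Maximal Marcinkiewicz multipliers}, Ark. Mat. \textbf{52} (2014), 135--147.

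\bibitem{Karagulyan} G.~A. Karagulyan, \emph{On unboundedness of maximal operators for directional Hilbert transforms}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3133--3141.

\bibitem{KNR} I.~Kremer, N.~Nisan and D.~Ron, \emph{On randomized one-round communication complexity}, Comput. Complexity \textbf{8} (1999), 21--49.

\bibitem{Lepingle} D.~L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete \textbf{36} (1976), 295--316.

\bibitem{ST} O.~Saari and C.~Thiele, \emph{Lipschitz linearization of the maximal hyperbolic cross multiplier}, arXiv:1701.05093.

\bibitem{SW} A.~Seeger and J.~Wright, \emph{Problems on averages and lacunary maximal functions}, Banach Center Publ. \textbf{95} (2011), 235--250.

\bibitem{Talagrand} M.~Talagrand, \emph{The generic chaining}, Springer, 2005.

\bibitem{ZK} P.~Zorin-Kranich, \emph{Weighted L\'epingle inequality}, Bernoulli \textbf{26} (2020), 2311--2318.

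\end{thebibliography}

\end{document}
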